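\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}\def\bR{\mathbf{R}}
\def\fH{\mathfrak{H}}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\scrD{\mathscr{D}}\def\scrE{\mathscr{E}}\def\scrH{\mathscr{H}}\def\scrV{\mathscr{V}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\de{\delta}\def\eps{\varepsilon}
\def\ka{\kappa}\def\l{\lambda}\def\si{\sigma}\def\om{\omega}\def\th{\theta}
\def\d{\partial}\def\grad{\nabla}\def\la{\langle}\def\ra{\rangle}
\def\dd{\,\mathrm{d}}\def\OP{\mathrm{OP}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1.}}

\newtheorem{Thm}{Theorem}[section]
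\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Sharp Uniform Rates in the Quantum Mean-Field Limit]{The Quantum Mean-Field Limit:\\ Sharp Rates, Uniform in the Planck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the rate at which the $N$-particle Schr\"odinger dynamics approaches the Hartree dynamics, uniformly in the Planck constant $\hbar$ and in the factorized initial data, for potentials in each H\"older--Zygmund class $\cC^r$. On smooth observables, this rate is $1/N$ for $r>3$, $(\ln N)/N$ for $r=3$ and $N^{-(r-1)/2}$ for $2<r<3$, with constants growing exponentially in time. For $r=2$, which covers Lipschitz continuous forces, it is $N^{-1/2}e^{Ct\sqrt{\ln N}}$. Examples show that all these rates are optimal up to the value of the constants, and that uniform convergence fails for $r<2$. For $r>4$ and initial data with two quantum derivatives in the trace class, the uniform rate $1/N$ holds in trace norm.
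\end{abstract}


\maketitle

\section{Introduction and Main Results}

\subsection{The Mean-Field Limit and the Planck Constant}

A large system of identical, weakly coupled classical particles is described approximately by the Vlasov equation. For Lipschitz continuous forces, this was proved in \cite{BraunHepp,Dobrushin}. For smoother forces and independent initial data, the error on the marginals is $O(1/N)$: see \cite{Duerinckx,KhouryJabin}. Singular forces can be handled when the limiting density is regular enough; recent results of this kind are \cite{BDJ,DJ,NamNguyen}.

In quantum mechanics, the Hartree equation takes the place of the Vlasov equation. At fixed $\hbar$, its derivation is well understood \cite{Spohn,RodSchlein,Pickl}. The rate $1/N$ in trace norm is known for pure states and Coulomb interaction \cite{CLS}, and for mixed states and bounded potentials \cite{PPS}. The constants in these bounds blow up as $\hbar\to0$. (For fermions, where $\hbar$ is tied to $N$ and the data are not factorized, see \cite{BPS,ChLS}.)

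Less is known about estimates independent of $\hbar$. For Lipschitz continuous forces and T\"oplitz data, Golse, Mouhot and Paul \cite{GMP} obtained a bound which is small when both $1/N$ and $\hbar$ are small. Golse, Paul and Pulvirenti \cite{GPP} deduced from it the uniform rate $(\ln\ln N)^{-1/2}$. Guo, Liang and Wang \cite{GLW} recently improved this to $(\ln N)^{-1/4}$, under further conditions on the data. The uniform rate $1/N$ is proved in \cite{GPP} for analytic potentials, analytic data and short times.

For arbitrary factorized data and all times, the best result known to us is due to Golse and Paul \cite[Theorem 1.1]{GP}. They assume that $(1+|\xi|)^{d+6}\hat V$ is integrable, where $V$ is the potential and $d$ the space dimension. With a quantum version of the empirical measure, they bound the error in a dual Sobolev norm by $CN^{-1/2}\exp(Cte^{Ct})$.

\smallskip
Theorems \ref{T-Main} and \ref{T-Sharp} below identify the optimal uniform rate as a function of the regularity of $V$. Theorem \ref{T-Trace} is a uniform estimate in trace norm. Their statements require some notation.

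Set $\fH:=L^2(\bR^d)$ and $\fH_n:=\fH^{\otimes n}$. We write $\cL(\fH_n)$, $\cL^1(\fH_n)$ and $\cD(\fH_n)$ for the bounded, trace-class and density operators on $\fH_n$, and $\|\cdot\|$ for the operator norm. Let $p_j:=-i\hbar\grad_{x_j}$ and
$$
\{A,B\}:=\tfrac i\hbar[A,B]\,,\qquad\d_{x_j^\a}A:=\{p_j^\a,A\}\,,\qquad\d_{\xi_j^\a}A:=-\{x_j^\a,A\}\,,
$$
for $1\le j\le n$ and $1\le\a\le d$. These quantum derivatives (see e.g. \cite{Lafleche}) are defined a priori as maps from $\cS$ to $\cS'$, and they commute. We call $\scrD_n$ the set of these $2dn$ derivations, and define
$$
|A|_1:=\sum_{D\in\scrD_n}\|DA\|\,,\qquad|A|_2:=\sum_{D,D'\in\scrD_n}\|DD'A\|\,.
$$
The space $\cW^q$ consists of the trace-class operators $F$ for which
$$
\|F\|_{\cW^q}:=\max\{\|D_1\cdots D_mF\|_{\cL^1}\,:\,0\le m\le q,\ D_1,\ldots,D_m\in\scrD_n\}<\infty\,.
$$

Fix an even, real-valued $\chi\in\cS(\bR^d)$ with $\hat\chi(\om)=1$ for $|\om|\le\frac12$ and $\hat\chi(\om)=0$ for $|\om|\ge1$. For $f\in L^\infty(\bR^d)$, set $S_mf:=2^{md}\chi(2^m\cdot)\star f$, then $f_0:=S_0f$ and $f_m:=S_mf-S_{m-1}f$ for $m\ge1$, and
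$$
\|f\|_{\cC^r}:=\sup_{m\ge0}2^{mr}\|f_m\|_{L^\infty}\,,\qquad\|f\|_{(r)}:=\sum_{m\ge0}2^{mr}\|f_m\|_{L^\infty}\,.
$$
These are the norms of the H\"older--Zygmund space $\cC^r$ and of the Besov space $B^r_{\infty,1}$: see \cite[Chapter 2]{BCD}. For noninteger $r>0$, the space $\cC^r$ is the usual H\"older space, and for integer $r$ it contains $W^{r,\infty}$. We shall use freely the bounds $\|\grad f\|_{(r)}\le C\|f\|_{(r+1)}$ and $\|f\star\rho\|_{(r)}\le\|f\|_{(r)}\|\rho\|_{L^1}$.

Let $V$ be bounded, even and real-valued, and let $R^{in}\in\cD(\fH)$. For $R\in\cD(\fH)$ with position density $\rho_R$, set $V_R:=V\star\rho_R$. Throughout the paper, $R(t)$ is the solution of the Hartree equation
\be\lb{Hartree}
i\hbar\d_tR(t)=[-\tfrac12\hbar^2\Delta+V_{R(t)},R(t)]\,,\qquad R(0)=R^{in}\,.
\ee
For $N\ge2$, we call $F_N(t)$ the solution of
\be\lb{NBody}
i\hbar\d_tF_N(t)=[\scrH_N,F_N(t)]\,,\qquad F_N(0)=(R^{in})^{\otimes N}\,,
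\ee
where
$$
\scrH_N:=\sum_{j=1}^N\tfrac12|p_j|^2+\frac1N\sum_{1\le j<l\le N}V(x_j-x_l)\,.
$$
Its $k$-particle marginal (the partial trace over the last $N-k$ factors) is $F_{N:k}(t)$. The Wigner and Husimi transforms $W_\hbar$ and $\widetilde W_\hbar$, the norm $\|\cdot\|'_{n,\infty}$ dual to $C^n_b$ and the Monge--Kantorovich distance $\dist_1$ are defined in Appendix \ref{A-Weyl}.

\begin{Thm}\lb{T-Main}
Let $r\ge2$, and let $V\in\cC^r(\bR^d)$ be even and real-valued. Set
$$
\eps_N:=\begin{cases}N^{-1}&\text{if }r>3,\\ N^{-1}\ln N&\text{if }r=3,\\ N^{-(r-1)/2}&\text{if }2\le r<3,\end{cases}
\qquad
\ka_N:=\begin{cases}1&\text{if }r>2,\\ \sqrt{\ln N}&\text{if }r=2.\end{cases}
$$
There is a constant $C$, depending only on $d$, $r$ and $\|V\|_{\cC^r}$, such that the following bounds hold for all $R^{in}\in\cD(\fH)$, $\hbar>0$, $N\ge2$, $1\le k\le N$ and $t\ge0$.

\noindent
(a) For each $A\in\cL(\fH_k)$ with $|A|_1+|A|_2<\infty$,
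$$
\left|\Tr\left(A(F_{N:k}(t)-R(t)^{\otimes k})\right)\right|\le Ce^{C\ka_Nt}\left(\Big(\eps_N+\frac kN\Big)|A|_1+\frac1N|A|_2\right).
$$
(b) If $\hbar\le1$, then
$$
\left\|W_\hbar[F_{N:1}(t)]-W_\hbar[R(t)]\right\|'_{d+4,\infty}\le C\eps_Ne^{C\ka_Nt}\,.
$$
(c) One has
$$
\dist_1\left(\widetilde W_\hbar[F_{N:k}(t)],\widetilde W_\hbar[R(t)^{\otimes k}]\right)\le\frac{Ck^2}{\sqrt N}e^{C\ka_Nt}\,.
$$
\end{Thm}

The potentials considered in \cite{GP} belong to $\cC^{d+6}$, and the norm used there is $\|\cdot\|'_{d+5,\infty}\le\|\cdot\|'_{d+4,\infty}$. Thus (b) replaces $N^{-1/2}$ with $N^{-1}$, and the double exponential with a single one. It also lowers the required number of derivatives of $V$ from $d+6$ to anything above $3$.

The distance in (c) is the one in which the logarithmic rates of \cite{GPP,GLW} are stated. For bounded potentials with Lipschitz continuous gradient, (c) improves these rates to $N^{-1/2+o(1)}$, with no condition on $R^{in}$.

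\begin{Thm}\lb{T-Sharp}
Let $d\ge1$ and $r>1$. There exist an even, real-valued, compactly supported $V\in\cC^r(\bR^d)$ and $\phi\in C^\infty_c(\bR)$ with the following property. For each $t\in(0,\frac14]$, there is $c>0$ such that, for all $N$ large enough,
$$
\sup_{\substack{0<\hbar\le1\\ R^{in}\in\cD(\fH)}}\left|\Tr\left(\phi(x^1)(F_{N:1}(t)-R(t))\right)\right|\ge
\begin{cases}c\,\eps_N&\text{if }r>2,\\ c\,N^{-1/2}e^{\frac t6\sqrt{\ln N}}&\text{if }r=2,\\ c&\text{if }r<2.\end{cases}
$$
\end{Thm}

Hence $r=2$ is the exact threshold for a mean-field limit that is uniform in both $\hbar$ and the data. One borderline question is left open. In the subspace $W^{2,\infty}$ of $\cC^2$, our lower bound is only $cN^{-1/2}$, and we do not know whether the factor $e^{Ct\sqrt{\ln N}}$ is needed there.

\smallskip
In trace norm, convergence cannot be uniform in both $\hbar$ and $R^{in}$, even for $V\in C^\infty_c$ (see the remark closing Section \ref{S-Sharp}). Two quantum derivatives of $R^{in}$ are enough to restore the rate $1/N$.

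\begin{Thm}\lb{T-Trace}
Let $V$ be even and real-valued with $\|V\|_{(4)}<\infty$; for instance, $V\in\cC^r$ with $r>4$. There is a constant $C$, depending only on $d$ and $\|V\|_{(4)}$, such that
$$
\left\|F_{N:k}(t)-R(t)^{\otimes k}\right\|_{\cL^1}\le\frac{Ck^2}Ne^{Ct}\|R^{in}\|_{\cW^2}
$$
for all $R^{in}\in\cD(\fH)\cap\cW^2$, $\hbar>0$, $N\ge2$, $1\le k\le N$ and $t\ge0$.
\end{Thm}

The norm $\|R^{in}\|_{\cW^2}$ is bounded independently of $\hbar$ when $R^{in}$ is a mixture of coherent states with a fixed density in $W^{2,1}(\bR^{2d})$: see Appendix \ref{A-Weyl}.

\subsection{The Influence of One Particle in Classical Mechanics}

The mechanism behind these results is most easily seen on classical particles. Let $b$ be an observable of the first particle, transported by the $N$-particle flow. It depends at order $1/N$ on any other particle, and jointly at order $1/N^2$ on any two other particles. On the other hand, the main part of the mean-field error is $1/N$ times a sum over pairs, in which the term indexed by $(j,l)$ detects only the joint dependence of $b$ on particles $j$ and $l$. This error is therefore $O(1/N)$.

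Sensitivity estimates of this type go back to Braun and Hepp \cite{BraunHepp}, and were developed by Duerinckx \cite{Duerinckx}. Expressing the error through an observable transported by the $N$-particle flow is the starting point of the duality method of Bresch, Duerinckx and Jabin \cite{BDJ}; see also \cite{KhouryJabin}.

To run this argument for quantum states with no moments and no regularity, we give each particle a charge $\l_j\in[0,1]$, and we measure its influence by switching this charge off. Derivatives in the charges and quantum derivatives satisfy together a closed system of inequalities, with constants independent of $N$ and $\hbar$. No comparison with the classical flow is needed.

Three further ingredients are borrowed. Propagating commutators with $x$ and $p$ by Gronwall's lemma is a technique used in \cite{BPS} for the Hartree--Fock equation. Our commutator bound is a variant of the theorem of Nazarov and Peller \cite{NP} that functions in $B^1_{\infty,1}(\bR^d)$ are operator Lipschitz. Weighting positions and momenta differently, which gives $\sqrt{\ln N}$ instead of $\ln N$ in the exponent, is a device found in \cite{LP}.

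\subsection{Outline of the paper}

Charges are introduced in Section \ref{S-Charges}, and an exact formula for the error is derived in Section \ref{S-Error}. Section \ref{S-Proof} contains the proofs of Theorems \ref{T-Main} and \ref{T-Trace}. They rely on three lemmas, which are proved in Section \ref{S-Lemmas}. Theorem \ref{T-Sharp} is proved in Section \ref{S-Sharp}. Standard facts on quantization are collected in Appendix \ref{A-Weyl}.

\section{Observables Depending on the Charges}\lb{S-Charges}

An operator is called \textit{smooth} if it is bounded together with all its iterated quantum derivatives. Fix a smooth $A\in\cL(\fH_k)$, and set $A_N:=A\otimes I^{\otimes(N-k)}$. Fix also an even, real-valued $U\in C^\infty_b(\bR^d)$, which will later be a regularization of $V$.

\begin{Def}
For $\l\in[0,1]^N$, set
$$
\scrV_\l:=\frac1N\sum_{j<l}\l_j\l_lU(x_j-x_l)\,,\qquad H_\l:=\sum_{j=1}^N\tfrac12|p_j|^2+\scrV_\l\,,
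$$
and
$$
B(t,\l):=e^{itH_\l/\hbar}A_Ne^{-itH_\l/\hbar}\,.
$$
\end{Def}

The free group $\Gamma_tG:=e^{itH_0/\hbar}Ge^{-itH_0/\hbar}$ satisfies
\be\lb{Free}
\d_{x_j^\a}\Gamma_t=\Gamma_t\d_{x_j^\a}\,,\qquad\d_{\xi_j^\a}\Gamma_t=\Gamma_t(\d_{\xi_j^\a}+t\d_{x_j^\a})\,.
\ee
An equation such as $\d_tG=\{H_\l,G\}+Q$ is always meant in the integral form
$$
G(t)=\Gamma_tG(0)+\int_0^t\Gamma_{t-s}\left(\{\scrV_\l,G(s)\}+Q(s)\right)\dd s\,,
$$
with a strong integral. Since $\scrV_\l$ is bounded, this is equivalent to Duhamel's formula for the group generated by $H_\l$. The same convention applies to \eqref{Hartree} and \eqref{NBody}.

We say that an operator on $\fH_N$ \textit{ignores particle} $l$ if it is the tensor product of the identity on the $l$th factor with a bounded operator on the other factors. Such an operator is annihilated by $\d_{\xi_l^\a}$.

\begin{Lem}\lb{L-B}
(a) All iterated derivatives of $B$, quantum or with respect to $\l$, are bounded uniformly in $\l$ and locally uniformly in $t$. If $D,D'\in\scrD_N\cup\{\d_{\l_1},\ldots,\d_{\l_N}\}$, then
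\be\lb{DB}
\begin{aligned}
\d_tDB&=\{H_\l,DB\}+\{DH_\l,B\}\,,
\\
\d_tDD'B&=\{H_\l,DD'B\}+\{DH_\l,D'B\}+\{D'H_\l,DB\}+\{DD'H_\l,B\}\,.
\end{aligned}
\ee
(b) If $l>k$ and $\l_l=0$, then $B(t,\l)$ ignores particle $l$.
\end{Lem}

\begin{proof}
Expand $B$ in a Dyson series. The operator $\scrV_\l$ is smooth and polynomial in $\l$. By \eqref{Free} and the Leibniz rule, a derivative of order $m$ of the $n$th term is bounded for $|t|\le T$ by $M^{n+1}(n+1)^m/n!$, with $M$ independent of $n$ and $\l$. This proves the first assertion. (The constant $M$ depends on $N$ and $\hbar$, but is not used again.) Differentiating the integral equation for $B$ and using \eqref{Free} gives \eqref{DB}. Notice that $\{\d_{\xi_j^\a}H_\l,G\}=\d_{x_j^\a}G$.

If $\l_l=0$, then $H_\l$ is the sum of $\frac12|p_l|^2$ and of an operator acting on the other variables. Since $A_N$ ignores particle $l$ for $l>k$, this gives (b).
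\end{proof}

For a family of operators $G(\l)$, define
$$
\de_lG:=G-G\big|_{\l_l=0}\quad\text{ if }l>k\,,\qquad\de_lG:=G\quad\text{ if }l\le k\,.
$$
For $j\ne l$, one has
\be\lb{Split}
B=\de_j\de_lB+(1-\de_l)B+(1-\de_j)\de_lB\,.
\ee
By Lemma \ref{L-B} (b), the second term on the right ignores particle $l$, and the third one ignores particle $j$. In particular
\be\lb{Drop}
\d_{\xi_j^\a}\de_j\de_lB=\de_l\d_{\xi_j^\a}B\,.
\ee
Because of \eqref{Drop}, we shall need only two derivatives of $B$, rather than three.

\section{A Formula for the Mean-Field Error}\lb{S-Error}

Set $P(s):=R(s)^{\otimes N}$ and
$$
\tilde U_{jl}(s):=U(x_j-x_l)-U_{R(s)}(x_j)-U_{R(s)}(x_l)\,.
$$

\begin{Prop}\lb{P-Error}
For all $t\ge0$,
$$
\Tr\left(A(F_{N:k}(t)-R(t)^{\otimes k})\right)=\int_0^t(E_1+E_2+E_3)(s)\dd s\,,
$$
where
$$
\begin{aligned}
E_1(s):=&\,\frac1N\sum_{j<l}\Tr\left(\{(V-U)(x_j-x_l),B\}F_N(s)\right)
\\
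&-\sum_j\Tr\left(\{(V-U)_{R(s)}(x_j),B\}P(s)\right),
\\
E_2(s):=&-\frac1N\sum_j\Tr\left(\{U_{R(s)}(x_j),B\}P(s)\right),
\\
E_3(s):=&\,\frac1N\sum_{j<l}\Tr\left(\{\tilde U_{jl}(s),\de_j\de_lB\}P(s)\right).
\end{aligned}
$$
Here $B$ and $\de_j\de_lB$ are evaluated at time $t-s$ and at $\l=\mathbf1:=(1,\ldots,1)$.
\end{Prop}

\begin{proof}
\textit{Step 1.} Both $F=F_N$ and $F=P$ solve an equation of the form
$$
\d_sF=-\{H_0+\scrV(s),F\}\,,\qquad F(0)=P(0)\,,
$$
with a bounded potential, namely $\scrV=\frac1N\sum_{j<l}V(x_j-x_l)$ and $\scrV(s)=\sum_jV_{R(s)}(x_j)$ respectively. The map $s\mapsto\Gamma_sF(s)$ is $C^1$ in trace norm, and $s\mapsto\Gamma_sB(t-s,\mathbf1)$ is strongly $C^1$. Differentiating the trace of their product, one finds that
$$
\Tr(A_NF(t))-\Tr(B(t,\mathbf1)P(0))=\int_0^t\Tr\left(\{\scrV(s)-\scrV_{\mathbf1},B(t-s,\mathbf1)\}F(s)\right)\dd s\,.
$$
Subtract the identity for $P$ from the identity for $F_N$, and observe that
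$$
\scrV_{\mathbf1}-\sum_jU_{R(s)}(x_j)=\frac1N\sum_{j<l}\tilde U_{jl}(s)-\frac1N\sum_jU_{R(s)}(x_j)\,.
$$
This gives the announced formula, with $B$ instead of $\de_j\de_lB$ in $E_3$.

\Step2 Suppose that $G$ ignores particle $l$. Then $G$ commutes with $U_{R(s)}(x_l)$. Besides, taking first the partial trace over the $l$th factor shows that
$$
\Tr([U(x_j-x_l),G]P(s))=\Tr([U_{R(s)}(x_j),G]P(s))\,.
$$
Hence $\Tr(\{\tilde U_{jl}(s),G\}P(s))=0$. Since $U$ is even, the same is true if $G$ ignores particle $j$. By \eqref{Split}, one can therefore replace $B$ with $\de_j\de_lB$.
\end{proof}

\section{Uniform Convergence Rates:\\ Proofs of Theorems \ref{T-Main} and \ref{T-Trace}}\lb{S-Proof}

Both theorems are proved at once. The letter $C_d$ stands for constants $\ge1$ which depend only on $d$ and may change from line to line.

\Step1 For $G\in\cL(\fH_N)$ and $q\in\{0,1,2\}$, set
$$
\|G\|_{-q}:=\sup\{|\Tr(GF)|\,:\,\|F\|_{\cW^q}\le1\}\,.
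$$
This norm is nonincreasing in $q$, and it is the operator norm for $q=0$. If $G$ depends on the charges, we set $\tn{G}_{-q}:=\sup_{\l\in[0,1]^N}\|G(\l)\|_{-q}$.

We use an index $\nu$, equal to $0$ for Theorem \ref{T-Main} and to $1$ for Theorem \ref{T-Trace}. Define
$$
\ka:=(1+\|U\|_{(2)})^{1/2}\quad\text{ if }\nu=0\,,\qquad\ka:=1+\|U\|_{(4)}\quad\text{ if }\nu=1\,,
$$
and
$$
a_1:=\sum_{D\in\scrD_k}\|DA_N\|_{-\nu}\,,\qquad a_2:=\sum_{D,D'\in\scrD_k}\|DD'A_N\|_{-2\nu}\,.
$$
By the integration by parts formula \eqref{IBP}, one has for $m=1,2$
\be\lb{a12}
a_m=|A|_m\quad\text{ if }\nu=0\,,\qquad a_m\le(2dk)^m\|A\|\quad\text{ if }\nu=1\,.
\ee

The proofs of the next three lemmas are given in Section \ref{S-Lemmas}.

\begin{Lem}\lb{L-Com}
Let either $Y=x_j$ and $\d_Y^\a=\d_{\xi_j^\a}$, or $Y=x_j-x_l$ and $\d_Y^\a=\d_{\xi_j^\a}-\d_{\xi_l^\a}$. For all $F\in\cW^1$, all smooth $G\in\cL(\fH_N)$ and $q\in\{0,1,2\}$, one has
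\begin{align}
\|\{f(Y),F\}\|_{\cL^1}&\le C_d\|f\|_{(1)}\|F\|_{\cW^1}\,,\lb{ComF}
\\
\|\{f(Y),G\}\|_{-q}&\le C_d\|f\|_{(q+1)}\sum_{\a=1}^d\|\d_Y^\a G\|_{-q}\,,\lb{ComG}
\end{align}
whenever the norm of $f$ on the right hand side is finite.
\end{Lem}

\begin{Lem}\lb{L-States}
For $q\in\{1,2\}$, $t\ge0$, $\l\in[0,1]^N$ and $F\in\cW^q$,
$$
\|e^{-itH_\l/\hbar}Fe^{itH_\l/\hbar}\|_{\cW^q}\le e^{C_d(1+\|U\|_{(3)})t}\|F\|_{\cW^q}\,.
$$
If $\|V\|_{(3)}<\infty$ and $R^{in}\in\cW^2$, then
$$
\|P(t)\|_{\cW^2}\le4e^{C_d(1+\|V\|_{(3)})t}\|R^{in}\|_{\cW^2}\,.
$$
\end{Lem}

\begin{Lem}\lb{L-Key}
For $\nu\in\{0,1\}$ and $t\ge0$,
$$
\begin{aligned}
\b_1(t)&:=\sum_{j,\a}\tn{\d_{\xi_j^\a}B(t)}_{-\nu}\le e^{C_d\ka t}a_1\,,
\\
\b_2(t)&:=\sum_{j,l,\a}\tn{\d_{\l_l}\d_{\xi_j^\a}B(t)}_{-2\nu}\le C_d\ka e^{C_d\ka t}\left(a_2+\|U\|_{(3+\nu)}a_1\right).
\end{aligned}
$$
\end{Lem}

\Step2 We estimate the terms in Proposition \ref{P-Error}. Since $F_N(s)$ and $P(s)$ have trace norm $1$, inequality \eqref{ComG} with $q=0$ and Lemma \ref{L-Key} with $\nu=0$ give
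\be\lb{E1}
\int_0^t|E_1(s)|\dd s\le C_d\|V-U\|_{(1)}|A|_1\exp\left(C_d(1+\|U\|_{(2)})^{1/2}t\right).
\ee

Next let $\nu\in\{0,1\}$. Apply \eqref{ComG} with $q=2\nu$ to each of the three terms in $\tilde U_{jl}$, and then use \eqref{Drop}:
$$
\tn{\{\tilde U_{jl},\de_j\de_lB\}}_{-2\nu}\le C_d\|U\|_{(1+2\nu)}\sum_\a\left(\tn{\de_l\d_{\xi_j^\a}B}_{-2\nu}+\tn{\de_j\d_{\xi_l^\a}B}_{-2\nu}\right).
$$
For $l>k$, one has $\tn{\de_lG}_{-2\nu}\le\tn{\d_{\l_l}G}_{-2\nu}$. For the $k$ other values of $l$, the map $\de_l$ is the identity. Hence
$$
\sum_{j\ne l}\sum_\a\tn{\de_l\d_{\xi_j^\a}B}_{-2\nu}\le k\b_1+\b_2\,.
$$
Likewise $\sum_j\tn{\{U_{R(s)}(x_j),B\}}_{-2\nu}\le C_d\|U\|_{(1+2\nu)}\b_1$. Therefore
$$
|E_2(s)|+|E_3(s)|\le\frac{C_d}N\|U\|_{(1+2\nu)}\|P(s)\|_{\cW^{2\nu}}(k\b_1+\b_2)(t-s)\,.
$$
We insert the bounds of Lemma \ref{L-Key}. Since $\ka\ge1$ and $\int_0^t\ka e^{C_d\ka s}\dd s\le e^{C_d\ka t}$,
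\be\lb{E23}
\begin{aligned}
\int_0^t(|E_2|+|E_3|)\dd s\le\frac{C_d}Ne^{C_d\ka t}\|U\|_{(1+2\nu)}\left((k+\|U\|_{(3+\nu)})a_1+a_2\right)&
\\
\times\sup_{0\le s\le t}\|P(s)\|_{\cW^{2\nu}}&\,.
\end{aligned}
\ee

\Step3 Take $\nu=0$. By \eqref{a12}, \eqref{E1} and \eqref{E23},
\be\lb{Master}
\begin{aligned}
&\left|\Tr\left(A(F_{N:k}(t)-R(t)^{\otimes k})\right)\right|
\\
&\qquad\le C_de^{C_d\ka t}\left(\|V-U\|_{(1)}|A|_1+\frac{\|U\|_{(1)}}N\left((k+\|U\|_{(3)})|A|_1+|A|_2\right)\right).
\end{aligned}
\ee
Choose $U:=S_nV$. The dyadic blocks of $V-U$ vanish for $m<n$, and those of $U$ vanish for $m>n+1$. Thus
\be\lb{Trunc}
\|V-U\|_{(1)}\le C_d\sum_{m\ge n}2^m\|V_m\|_{L^\infty}\,,\qquad\|U\|_{(s)}\le C_d\sum_{m\le n+1}2^{ms}\|V_m\|_{L^\infty}\,.
\ee
Now $\|V_m\|_{L^\infty}\le2^{-mr}\|V\|_{\cC^r}$. With $n$ defined by $\sqrt N\le2^n<2\sqrt N$, we get
$$
\|V-U\|_{(1)}\le CN^{-\frac{r-1}2}\le C\eps_N\,,\quad\|U\|_{(1)}\le C\,,\quad\ka\le C\ka_N\,,\quad\|U\|_{(3)}\le CN\eps_N\,.
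$$
This proves Theorem \ref{T-Main} (a) for smooth $A$. The general case follows by the regularization described in Appendix \ref{A-Weyl}.

\Step4 Let $\hbar\le1$ and $A=\OP^W_\hbar[a]$. Since $2([d/2]+1)+2\le d+4$, Theorem \ref{T-CV} and \eqref{Cov} imply that $|A|_1+|A|_2\le C_d\|a\|_{d+4,\infty}$. Hence (b) follows from (a).

For (c), let $a$ be bounded and $1$-Lipschitz on $\bR^{2dk}$. Let $\tilde a$ be its convolution with the centered Gaussian of covariance $N^{-1}I$. Then $\|a-\tilde a\|_{L^\infty}\le\sqrt{2dk/N}$. The first partial derivatives of $\tilde a$ are bounded by $1$, and the second ones by $\sqrt N$. Thus $A=\OP^T_\hbar[\tilde a]$ satisfies $|A|_1\le2dk$ and $|A|_2\le(2dk)^2\sqrt N$. Since $\eps_N\le CN^{-1/2}$, statement (c) follows from (a) and \eqref{KR}.

\Step5 Finally, take $\nu=1$ and $U=S_nV$, and let $n\to\infty$ with the smooth operator $A$ kept fixed. By \eqref{Trunc}, one has $\|U\|_{(4)}\le C_d\|V\|_{(4)}$, and the right hand side of \eqref{E1} tends to $0$. Then \eqref{a12}, \eqref{E23} and Lemma \ref{L-States} yield
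$$
\left|\Tr\left(A(F_{N:k}(t)-R(t)^{\otimes k})\right)\right|\le\frac{Ck^2}Ne^{Ct}\|R^{in}\|_{\cW^2}\|A\|\,.
$$
By regularization, this holds for every $A\in\cL(\fH_k)$, which is Theorem \ref{T-Trace}. \qed

\smallskip\noindent
\textbf{Remark.} By \eqref{Master} and \eqref{Trunc}, the logarithms disappear under slightly stronger assumptions. If $\|V\|_{(3)}<\infty$, Theorem \ref{T-Main} holds with $\eps_N=1/N$ and $\ka_N=1$. If $\|V\|_{(2)}<\infty$, it holds with $\eps_N=N^{-1/2}$ and $\ka_N=1$. The constants then depend on these norms. Notice that $\|V\|_{(s)}$ is finite as soon as $(1+|\xi|)^s\hat V$ is integrable.

\section{Proofs of Lemmas \ref{L-Com}, \ref{L-States} and \ref{L-Key}}\lb{S-Lemmas}

\subsection{Proof of Lemma \ref{L-Com}}

The case $q=0$ is essentially contained in \cite{NP}. We give a direct construction which commutes with translations, since this is needed for $q>0$.

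\Step1 A bounded function $M(y,y')$ on $\bR^d\times\bR^d$ acts on operators by multiplying the integral kernel $F(X,X')$ by $M(Y(X),Y(X'))$. Suppose that
\be\lb{Schur}
\begin{gathered}
M(y,y')=\int u(\tau,y)u'(\tau,y')c(\tau)\dd\tau\,,
\\
\sup_y\int|u(\tau,y)|^2|c(\tau)|\dd\tau\le L\,,\qquad\sup_{y'}\int|u'(\tau,y')|^2|c(\tau)|\dd\tau\le L\,.
\end{gathered}
\ee
Then this action has norm at most $L$ on $\cL^1(\fH_N)$. Indeed, by the Cauchy--Schwarz inequality, the image of $|\Phi\ra\la\Psi|$ has trace norm at most
$$
\int\|u(\tau,Y)\Phi\|\,\|u'(\tau,Y)\Psi\|\,|c(\tau)|\dd\tau\le L\|\Phi\|\|\Psi\|\,,
$$
and one concludes with the singular value decomposition.

\Step2 Pick a real-valued $\zeta\in C^\infty_c(B(0,1))$ with $\|\zeta\|_{L^2}=1$, and define $Z\in C^\infty_c(\bR^d)$ by $Z(y-y')=\int\zeta(y-z)\zeta(y'-z)\dd z$. Let $g\in L^\infty(\bR^d)$ have its Fourier transform supported in the closed unit ball. Set
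$$
m^\a_g(y,y'):=Z(y-y')\int_0^1\d_\a g(sy+(1-s)y')\dd s-(g(y)-g(y'))\int_0^1\d_\a Z(s(y-y'))\dd s\,.
$$
Since $Z(0)=1$, one has $\sum_\a m^\a_g(y,y')(y-y')^\a=g(y)-g(y')$. We claim that $m^\a_g$ acts on $\cL^1(\fH_N)$ with norm at most $C_d\|g\|_{L^\infty}$.

For the second term, Fourier inversion puts $\d_\a Z(s(y-y'))$ in the form \eqref{Schur} with $L\le C_d$, while $g(y)-g(y')$ acts with norm at most $2\|g\|_{L^\infty}$.

For the first term, let $\varphi\in C^\infty_c(\bR^d)$ be equal to $1$ on $B(0,1)$, and set $g^z:=\varphi(\cdot-z)\d_\a g$. By Bernstein's inequality,
$$
|\widehat{g^z}(\om)|\le C_d\|g\|_{L^\infty}(1+|\om|)^{-d-1}\quad\text{ for all }z,\om\in\bR^d\,.
$$
Since $B(z,1)$ is convex, the first term in $m^\a_g$ is equal to
$$
\frac1{(2\pi)^d}\int_0^1\!\!\iint\zeta(y-z)e^{is\om\cdot y}\,\zeta(y'-z)e^{i(1-s)\om\cdot y'}\,\widehat{g^z}(\om)\dd z\dd\om\dd s\,.
$$
This is of the form \eqref{Schur} with $L\le C_d\|g\|_{L^\infty}$, and the claim is proved.

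\Step3 Apply Step 2 to $g_n:=f_n(2^{-n}\cdot)$, where the $f_n$ are the dyadic blocks of $f$. Let $\cT^\a_f$ be the action of the function
$$
\sum_{n\ge0}2^nm^\a_{g_n}(2^ny,2^ny')\,.
$$
Its norm on $\cL^1(\fH_N)$ is at most $C_d\|f\|_{(1)}$.

On integral kernels, $\d_{\xi_j^\a}$ is the multiplication by $-\frac i\hbar(x_j-x'_j)^\a$. Hence all the $\xi$-derivatives commute with $\cT^\a_f$, and
\be\lb{Factor}
\{f(Y),F\}=-\sum_\a\cT^\a_f\d_Y^\a F=-\sum_\a\d_Y^\a\cT^\a_fF\quad\text{ for }F\in\cW^1\,.
\ee
This proves \eqref{ComF}.

On integral kernels, $\d_{x_i^\b}$ is the sum of the partial derivatives in $x_i^\b$ and in $(x'_i)^\b$. Besides, $(\d_{y^\b}+\d_{(y')^\b})m^\a_g=m^\a_{\d_\b g}$. Applying the Leibniz rule to each term of the series gives
$$
\d_{x_i^\b}\cT^\a_fF=\cT^\a_f\d_{x_i^\b}F+c_i\cT^\a_{\d_\b f}F\,,
$$
where $c_i\in\{0,\pm1\}$ is the coefficient of $x_i$ in $Y$. Therefore
\be\lb{TWq}
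\|\cT^\a_fF\|_{\cW^q}\le C_d\|f\|_{(q+1)}\|F\|_{\cW^q}\,.
\ee
Finally, \eqref{Factor} and \eqref{IBP} imply that
$$
\Tr(\{f(Y),G\}F)=-\Tr(G\{f(Y),F\})=-\sum_\a\Tr\left((\d_Y^\a G)\,\cT^\a_fF\right)
$$
for $F\in\cW^1$, and by density for all $F\in\cL^1(\fH_N)$. With \eqref{TWq}, this proves \eqref{ComG}. \qed

\subsection{Proof of Lemma \ref{L-States}}

Let either $H=H_\l$ and $\g=1+\|U\|_{(3)}$, or $H=H_0+\sum_jV_{R(t)}(x_j)$ and $\g=1+\|V\|_{(3)}$. For $D,D'\in\scrD_N$, one has
\be\lb{DHF}
\|\{DH,F\}\|_{\cL^1}+\|\{DD'H,F\}\|_{\cL^1}\le C_d\g\|F\|_{\cW^1}\,.
\ee
Indeed $\{\d_{\xi_j^\a}H,F\}=\d_{x_j^\a}F$, and $DD'H$ is a scalar if $D$ or $D'$ is a $\xi$-derivative. A first or second $x$-derivative of $H_\l$ is a sum of at most $N-1$ terms $\pm\frac1N\l_j\l_l(\d^\mu U)(x_j-x_l)$ with $|\mu|\le2$. In the Hartree case there is at most one term, of the form $(\d^\mu V)_{R(t)}(x_j)$. Thus \eqref{DHF} follows from \eqref{ComF}.

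Let $\d_tF=-\{H,F\}$ with $F(0)\in\cW^q$. By \eqref{Free}, the free group acts continuously on $\cW^q$. The commutator with the potential, which belongs to $C^2_b$, is bounded on $\cW^q$. Hence the Dyson series for $F(t)$ converges in $\cW^q$. The derivatives of $F$ satisfy \eqref{DB} with $-H$ in place of $H_\l$. Since unitary conjugation preserves the trace norm, Duhamel's formula and \eqref{DHF} give
$$
\|F(t)\|_{\cW^q}\le\|F(0)\|_{\cW^q}+C_d\g\int_0^t\|F(s)\|_{\cW^q}\dd s\,.
$$
By Gronwall's lemma, it only remains to check that $\|P(0)\|_{\cW^2}\le4\|R^{in}\|_{\cW^2}$.

Taylor's formula for the group of isometries generated by $D\in\scrD_1$ gives
$$
\|DR^{in}\|_{\cL^1}\le\tfrac2s+\tfrac s2\|D^2R^{in}\|_{\cL^1}\quad\text{ for all }s>0\,,
$$
so that $\|DR^{in}\|^2_{\cL^1}\le4\|D^2R^{in}\|_{\cL^1}$. This controls the second derivatives of $(R^{in})^{\otimes N}$ which fall on two different factors. All its other derivatives of order at most $2$ are bounded in trace norm by $\|R^{in}\|_{\cW^2}$. \qed

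\subsection{Proof of Lemma \ref{L-Key}}

Let $\scrE$ be the family of weighted derivations
$$
\d_{\xi_j^\a}\,,\qquad\ka^{-1}\d_{x_j^\a}\,,\qquad\ka^{-1}\d_{\l_j}\,,\qquad1\le j\le N\,,\quad1\le\a\le d\,.
$$

\Step1 Let $G(\l)$ be a family of smooth operators, and let $0\le q\le2\nu$. We claim that
\begin{align}
\sum_{D\in\scrE}\tn{\{DH_\l,G\}}_{-q}&\le C_d\ka\sum_{D\in\scrE}\tn{DG}_{-q}\,,\lb{Sum1}
\\
\sum_{D,D'\in\scrE}\tn{\{DD'H_\l,G\}}_{-\nu}&\le C_d\|U\|_{(3+\nu)}\sum_{D\in\scrE}\tn{DG}_{-\nu}\,.\lb{Sum2}
\end{align}

The kinetic energy contributes $\sum_{j,\a}\tn{\d_{x_j^\a}G}_{-q}\le\ka\sum_{D}\tn{DG}_{-q}$ to the left hand side of \eqref{Sum1}, and nothing to that of \eqref{Sum2}.

Consider now a term $\l_j\l_lU(x_j-x_l)$ of the potential energy. At most $2d+2$ elements of $\scrE$ do not annihilate it. Each of them produces $\ka^{-1}c(\l)(\d^\mu U)(x_j-x_l)$, with $|c(\l)|\le1$ and $|\mu|\le1$. Set $n_j:=\sum_\a\tn{\d_{\xi_j^\a}G}_{-q}$. By \eqref{ComG}, the potential energy contributes to \eqref{Sum1} at most
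$$
\frac{C_d\|U\|_{(q+2)}}{\ka N}\sum_{j<l}(n_j+n_l)\le\frac{C_d\|U\|_{(q+2)}}\ka\sum_jn_j\,.
$$
Since $\|U\|_{(q+2)}\le\ka^2$, this proves \eqref{Sum1}. The proof of \eqref{Sum2} is the same, with $q=\nu$: there are at most $(2d+2)^2$ pairs $(D,D')$ for each $(j,l)$, one has $|\mu|\le2$, and the weight is $\ka^{-2}\le1$.

\Step2 For $0\le q\le2\nu$ and $t\ge0$, one has
\be\lb{Conj}
\|e^{itH_\l/\hbar}Ge^{-itH_\l/\hbar}\|_{-q}\le e^{C_d\ka t}\|G\|_{-q}\,.
\ee
This is obvious for $q=0$. Otherwise $\nu=1$, and \eqref{Conj} is the dual form of the first bound in Lemma \ref{L-States}. Set
$$
b_1(t):=\sum_{D\in\scrE}\tn{DB(t)}_{-\nu}\,,\qquad b_2(t):=\sum_{D,D'\in\scrE}\tn{DD'B(t)}_{-2\nu}\,.
$$
These functions are lower semicontinuous, and locally bounded by Lemma \ref{L-B}. Since $\ka\ge1$ and $B(0,\l)=A_N$, one has $b_1(0)\le a_1$ and $b_2(0)\le a_2$.

Write Duhamel's formula for each equation in \eqref{DB}, apply \eqref{Conj}, take the supremum in $\l$, and then sum over the derivations. We use \eqref{Sum1} with $(G,q)=(B,\nu)$ and with $(G,q)=(D'B,2\nu)$. We use \eqref{Sum2} with $G=B$, together with $\|\cdot\|_{-2\nu}\le\|\cdot\|_{-\nu}$. The result is
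$$
\begin{aligned}
b_1(t)&\le e^{C_d\ka t}a_1+C_d\ka\int_0^te^{C_d\ka(t-s)}b_1(s)\dd s\,,
\\
b_2(t)&\le e^{C_d\ka t}a_2+C_d\int_0^te^{C_d\ka(t-s)}\left(\ka b_2(s)+\|U\|_{(3+\nu)}b_1(s)\right)\dd s\,.
\end{aligned}
$$
By Gronwall's lemma, after enlarging $C_d$,
$$
b_1(t)\le e^{C_d\ka t}a_1\,,\qquad b_2(t)\le C_de^{C_d\ka t}\left(a_2+\|U\|_{(3+\nu)}a_1\right).
$$
Since $\b_1\le b_1$ and $\b_2\le\ka b_2$, the lemma follows. \qed

\section{Optimality of the Rates:\\ Proof of Theorem \ref{T-Sharp}}\lb{S-Sharp}

We distribute the particles among three clusters, which are in equilibrium when their populations are equal. In the $N$-particle system, the relative populations fluctuate at order $N^{-1/2}$. The resulting displacements probe the regularity of the force.

\Step1 Define $g$ and $h$ on $[-\frac12,\frac12]$ by
$$
h(v):=\begin{cases}v^2&\text{if }r>3,\\ v^2\ln\frac1{|v|}&\text{if }r=3,\\ \max(v,0)^{r-1}&\text{if }r<3,\end{cases}
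\qquad
g(w):=\begin{cases}w\ln\frac1{|w|}&\text{if }r=2,\\ 0&\text{otherwise.}\end{cases}
$$
Both functions are locally of class $\cC^{r-1}$ (recall that $w\ln|w|$ is locally in the Zygmund class $\cC^1$). Moreover $|g|\le1$ and $0\le h\le1$. Let $\si\in C^\infty_c((-\frac12,\frac12))$ be even, with $0\le\si\le1$ and $\si=1$ on $[-\frac14,\frac14]$. Set
$$
K_0(x):=\si(x-1)(g(x-1)-1)+\si(x+2)(1+h(x+2))+\si(x-3)\,,
$$
and
$$
K(x):=K_0(x)-K_0(-x)\,,\qquad V(x):=-\prod_{\a=2}^d\si(x^\a)\int_{-\infty}^{x^1}K(u)\dd u\,.
$$
The function $K$ is odd, vanishes near $0$, and satisfies $|K|\le2$. Hence $V\in\cC^r$ is even and compactly supported. Besides, $-\grad V(ue_1)=K(u)e_1$, where $e_1:=(1,0,\ldots,0)$.

Let $\eta:=0$ if $r\ge2$, and $\eta:=1/N$ if $r<2$, with $N\ge8$. For each probability vector $\th=(\th_1,\th_2,\th_3)$, choose a solution $q=q^\th$ on $[0,\frac14]$ of
$$
\ddot q_a=\sum_{b=1}^3\th_bK(q_a-q_b)\,,\qquad q(0)=(0,1,3+\eta)\,,\quad\dot q(0)=0\,.
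$$
Write $q=(y_1,1+y_2,3+y_3)$, and set $w:=y_2-y_1$ and $v:=y_2-y_3$. Since $|q_a(t)-q_a(0)|\le t^2\le\frac1{16}$, all the $y_a$ and their differences stay in $[-\frac14,\frac14]$. Thus
\be\lb{Eqy}
\begin{gathered}
\ddot y_1=\th_2(1-g(w))-\th_3\,,\qquad\ddot y_2=\th_3(1+h(v))-\th_1(1-g(w))\,,
\\
\ddot y_3=\th_1-\th_2(1+h(v))\,,
\end{gathered}
\ee
and therefore
\be\lb{Eqwv}
\begin{aligned}
\ddot w&=(3\th_3-1)+(\th_1+\th_2)g(w)+\th_3h(v)\,,
\\
\ddot v&=(1-3\th_1)+\th_1g(w)+(\th_2+\th_3)h(v)\,.
\end{aligned}
\ee
For $\th=(\frac13,\frac13,\frac13)$, we choose the constant solution.

\Step2 Let $\psi_a$ be the coherent state with position $q_a(0)e_1$ and zero momentum. Take
$$
R^{in}:=\tfrac13\sum_{a=1}^3|\psi_a\ra\la\psi_a|\,.
$$
From now on, $\th$ is the vector of frequencies of $N$ independent labels $a_1,\ldots,a_N$, uniformly distributed in $\{1,2,3\}$.

\begin{Lem}\lb{L-Class}
Fix $N$, a time $t\in[0,\frac14]$ and a bounded Lipschitz function $\phi$ on $\bR$. As $\hbar\to0$,
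$$
\Tr(\phi(x^1)F_{N:1}(t))\to\bE\sum_a\th_a\phi(q^\th_a(t))\,,\qquad\Tr(\phi(x^1)R(t))\to\tfrac13\sum_a\phi(q_a(0))\,.
$$
\end{Lem}

\begin{proof}
Set $\varpi(u):=u(1+\ln_+\frac1u)$. For each $\th$, there is $\ell\in L^1(0,\frac14)$ such that
\be\lb{Modul}
|\grad V(x)-\grad V(z)|\le\ell(s)\varpi(|x-z|)\quad\text{ for }z=(q_a(s)-q_b(s))e_1
\ee
and all $x,a,b$. For $r\ge2$, one can take $\ell$ constant, because $\grad V$ is log-Lipschitz.

For $r<2$, one can take $\ell(s)=C|v(s)|^{r-2}$. Indeed $V$ is singular only on the hyperplanes $x^1=\pm2$, and $z$ lies at distance at least $|v(s)|$ from them. One uses the mean value theorem if $|x-z|\le\frac12|v(s)|$, and the H\"older continuity of $\grad V$ otherwise. To see that $\ell$ is integrable, use \eqref{Eqwv} with $g=0$. If $3\th_1\ge1$, then $v\le-\eta$ at all times. If $3\th_1<1$, then $\ddot v>0$, so that $v$ has at most one zero, which is simple. Since $r-2>-1$, this proves \eqref{Modul}.

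The operator $F_N(t)$ is the expectation of $|\Psi(t)\ra\la\Psi(t)|$, where $\Psi$ solves the Schr\"odinger equation with data $\psi_{a_1}\otimes\cdots\otimes\psi_{a_N}$. The points $X_j:=q^\th_{a_j}e_1$ solve the corresponding Newton equations. Set
$$
e(t):=\sum_j\left(\|(x_j-X_j(t))\Psi(t)\|+\|(p_j-\dot X_j(t))\Psi(t)\|\right),
$$
so that $e(0)=O(\sqrt\hbar)$. The Heisenberg equations for $x_j$ and $p_j$ give
$$
e(t)\le e(0)+\int_0^t\Big(e(s)+\frac1N\sum_{j\ne l}\|(\grad V(x_j-x_l)-\grad V(X_j-X_l))\Psi(s)\|\Big)\dd s\,.
$$
Since $\varpi$ is nondecreasing and $\varpi(u)/u$ is nonincreasing, $\varpi(u)\le\varpi(e)(1+u/e)$ for all $u,e>0$. By \eqref{Modul}, each norm in the last sum is at most $2\ell(s)\varpi(e(s))$. Hence
$$
e(t)\le e(0)+\int_0^t(1+2N\ell(s))\varpi(e(s))\dd s\,.
$$
Since $\int_0^1\dd u/\varpi(u)=\infty$, Osgood's lemma shows that $e(t)\to0$ as $\hbar\to0$. This gives the first limit.

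For the second limit, write $R(t)=\frac13\sum_a|\psi_a(t)\ra\la\psi_a(t)|$, where $\psi_a(t)$ evolves in the potential $V_{R(t)}$. Set $X_a:=q_a(0)e_1$ and $e(t):=\sum_a(\|(x-X_a)\psi_a(t)\|+\|p\psi_a(t)\|)$. Since $\sum_b\grad V(X_a-X_b)=0$, one has
$$
\grad V_{R(t)}(x)=\tfrac13\sum_b\int(\grad V(x-y)-\grad V(X_a-X_b))|\psi_b(t,y)|^2\dd y\,.
$$
By \eqref{Modul} for the constant solution, $\|\grad V_{R(t)}\psi_a(t)\|\le3\ell(t)\varpi(e(t))$. One concludes as above.
\end{proof}

\Step3 Take $\phi(u):=(u-3)\si(u-3)$, so that $\sum_a\th_a\phi(q_a)=\th_3y_3$. One has $\bE\th_3=\frac13$, and $\bE(\th_3(\th_1-\th_2))=0$ by symmetry. Lemma \ref{L-Class} and the last equation in \eqref{Eqy} imply that
$$
I_N:=\lim_{\hbar\to0}\Tr\left(\phi(x^1)(R(t)-F_{N:1}(t))\right)=\int_0^t(t-s)\,\bE\left(\th_2\th_3h(v(s))\right)\dd s\,.
$$
The integrand is nonnegative. Consider the event
$$
\Omega_N:=\left\{1\le\sqrt N(3\th_3-1)\le2\,,\quad1\le\sqrt N(1-3\th_1)\le2\right\}.
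$$
By the central limit theorem, $\bP(\Omega_N)$ has a positive limit. For large $N$, all the $\th_a$ are at least $\frac14$ on $\Omega_N$. On this event, \eqref{Eqwv} shows that $\ddot w>0$ as long as $w\ge0$. Hence $w$ is nonnegative and increasing, and
\be\lb{Ineqwv}
\ddot w\ge N^{-1/2}+\tfrac12g(w)\,,\qquad\ddot v\ge N^{-1/2}+\tfrac14g(w)+\tfrac12h(v)\,.
\ee
In particular $s\mapsto h(v(s))$ is nondecreasing. Therefore, for large $N$,
\be\lb{IN}
I_N\ge c\,t^2\min_{\Omega_N}h(v(t/2))\,.
\ee

\Step4 It remains to bound $v(t/2)$ from below on $\Omega_N$.

If $r>2$, then $v(t/2)\ge t^2/(8\sqrt N)$ by \eqref{Ineqwv}. Hence $I_N\ge c(t)\eps_N$.

If $r=2$, set $\mu:=(\frac18\ln N)^{1/2}$. As long as $w\le N^{-1/4}$, one has $\ddot w\ge N^{-1/2}+\mu^2w$. Since $w$ is increasing,
$$
w(s)\ge\min\left(N^{-1/4},N^{-1/2}\mu^{-2}(\cosh(\mu s)-1)\right).
$$
Moreover $\ddot w\le2N^{-1/2}+g(w)+h(v)\le4\ddot v$, so that $v\ge w/4$. Since $\mu/2=\sqrt{(\ln N)/32}$ and $\sqrt{32}<6$, we find that $v(t/2)\ge N^{-1/2}e^{\frac t6\sqrt{\ln N}}$ for large $N$.

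If $r<2$, then $v(0)=-1/N$ and $\ddot v\ge N^{-1/2}$, so that $v$ vanishes at some time $s_N\le\sqrt2N^{-1/4}$. For $s>s_N$, one has $\dot v>0$ and $\ddot v\ge\frac12v^{r-1}$, whence $\dot v^2\ge v^r/r$. Integrating gives $v(s)\ge c_r(s-s_N)^{2/(2-r)}$. Thus $v(t/2)$ is bounded below by a positive constant for large $N$.

In each case, \eqref{IN} gives the bound stated in Theorem \ref{T-Sharp}. \qed

\smallskip\noindent
\textbf{Remark.} With $g=0$ and $h(v)=\max(v,0)$, the same proof gives the lower bound $cN^{-1/2}$ for a potential in $W^{2,\infty}$.

For $r>3$, the potential above belongs to $C^\infty_c$, and $q_1^\th(t)=\frac12(\th_2-\th_3)t^2$. Lemma \ref{L-Class} with $\phi(u)=|u|\si(u)$ then shows that the power $N^{-1/2}$ in Theorem \ref{T-Main} (c) cannot be improved. Take instead $0\le\phi\le1$, with $\phi(0)=1$ and support in $|u|<t^2/(2N)$. Then
$$
\liminf_{\hbar\to0}\|F_{N:1}(t)-R(t)\|_{\cL^1}\ge\tfrac13-\bP(\th_2=\th_3)\,,
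$$
and the right hand side tends to $\frac13$ as $N\to\infty$. Some condition on $R^{in}$ is therefore necessary in Theorem \ref{T-Trace}.

\begin{appendix}

\section{Phase-Space Translations,\\ Weyl and T\"oplitz Quantizations}\lb{A-Weyl}

For $z=(y,\eta)\in\bR^{2dn}$, let $\tau_z$ be the conjugation by the unitary operator $e^{i(y\cdot p-\eta\cdot x)/\hbar}$ on $\fH_n$. The $\tau_z$ form a commutative group of isometries of $\cL(\fH_n)$ and of $\cL^1(\fH_n)$, strongly continuous on the latter space. Its generators are the elements of $\scrD_n$. Since $\Tr((\tau_zG)(\tau_zF))$ does not depend on $z$,
\be\lb{IBP}
\Tr((DG)F)=-\Tr(G\,DF)
\ee
whenever $D$ is a real linear combination of elements of $\scrD_n$, the operator $G$ is smooth, and $F,DF\in\cL^1(\fH_n)$.

Averaging $\tau_zA$ against a smooth approximate identity in $z$ produces smooth operators which converge ultraweakly to $A$. This operation does not increase $\|A\|$, $|A|_1$ or $|A|_2$. It also shows that $\cW^1$ is dense in $\cL^1(\fH_n)$.

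The Weyl operator with symbol $a$ is
$$
(\OP^W_\hbar[a]\psi)(x):=\frac1{(2\pi)^d}\iint a\Big(\frac{x+y}2,\hbar\xi\Big)e^{i\xi\cdot(x-y)}\psi(y)\dd y\dd\xi\,.
$$
The Wigner transform of $F\in\cL^1(\fH)$ is characterized by $\la W_\hbar[F],a\ra=\Tr(F\,\OP^W_\hbar[a])$. As in \cite{GP}, we set
$$
\|a\|_{n,\infty}:=\max_{|\mu|\le n}\|\d^\mu a\|_{L^\infty(\bR^{2d})}\,,\qquad\|L\|'_{n,\infty}:=\sup_{\|a\|_{n,\infty}\le1}|\la L,a\ra|\,.
$$
We use Boulkhemair's form \cite{Boul} of the Calder\'on--Vaillancourt theorem.

\begin{Thm}\lb{T-CV}
There is a constant $\g_d$ such that, for all $\hbar\in(0,1]$ and all symbols $a$ for which the right hand side is finite,
$$
\|\OP^W_\hbar[a]\|\le\g_d\max_{|\mu|,|\mu'|\le[d/2]+1}\|\d_x^\mu\d_\xi^{\mu'}a\|_{L^\infty}\,.
$$
\end{Thm}

The coherent state centered at $z=(y,\eta)\in\bR^{2dn}$ is
$$
|z\ra(x):=(\pi\hbar)^{-dn/4}e^{-|x-y|^2/2\hbar}e^{i\eta\cdot x/\hbar}\,.
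$$
The Husimi transform of $F\in\cD(\fH_n)$ is the probability density $\widetilde W_\hbar[F](z):=(2\pi\hbar)^{-dn}\la z|F|z\ra$. The T\"oplitz operator $\OP^T_\hbar[a]:=(2\pi\hbar)^{-dn}\int a(z)|z\ra\la z|\dd z$ satisfies
$$
\|\OP^T_\hbar[a]\|\le\|a\|_{L^\infty}\,,\qquad\Tr(F\,\OP^T_\hbar[a])=\int a\,\widetilde W_\hbar[F]\dd z\,.
$$
Both quantizations intertwine $\tau_z$ with the translation of symbols. Hence, for either of them,
\be\lb{Cov}
\d_{x_j^\a}\OP_\hbar[a]=\OP_\hbar[\d_{x_j^\a}a]\,,\qquad\d_{\xi_j^\a}\OP_\hbar[a]=\OP_\hbar[\d_{\xi_j^\a}a]\,.
\ee
In particular, if $R^{in}=\int f(z)|z\ra\la z|\dd z$ for a probability density $f$ on $\bR^{2d}$, then $\|R^{in}\|_{\cW^2}\le\max_{|\mu|\le2}\|\d^\mu f\|_{L^1}$ for every $\hbar>0$.

Finally, $\dist_1$ is the optimal transport distance for the cost $\min(1,|z-z'|)$. By Kantorovich duality,
\be\lb{KR}
\dist_1(f,f')\le\sup\left\{\int a(f-f')\dd z\,:\,a\text{ bounded and $1$-Lipschitz}\right\}.
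\ee

\end{appendix}

\end{document}
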